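# The sharp signal threshold for exact recovery in the double sparse model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact support recovery in linear regression when the coefficients are sparse both across and within groups. The design is fixed and satisfies the double sparse restricted isometry property with an arbitrary constant $\delta\in(0,1)$. We determine the worst-case signal threshold over this class of designs, including its exact constants and its dependence on $\delta$. The element-wise threshold can equal that of an orthogonal design even for $\delta=1/2$. We also show that the signal conditions of Liu, Li, Zhang and Yin are not jointly necessary, even in order. A polynomial-time thresholding algorithm has the oracle properties under weaker conditions, whose order is optimal for every design in the class.

## 1 Introduction

Consider the model
$$Y=X\beta^*+\sigma\xi\in\mathbb R^n .$$
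The $p=md$ variables form $m$ groups $G_1,\dots,G_m$ of size $d$. The design $X$ is fixed, with columns of norm $\sqrt n$. The noise satisfies $\mathbf Ee^{\langle w,\xi\rangle}\le e^{\|w\|^2/2}$ for all $w$.

Fix integers $s\le m$ and $s_0\le d$, and put $N=ss_0$. For $a>0$ and $b\ge0$, let $\Theta(a,b)$ consist of the vectors with at most $s$ nonzero groups and at most $N$ nonzero entries such that
$$|\beta_i|\ge a\sigma/\sqrt n\ \text{ if }\beta_i\ne0,\qquad \|\beta_{G_j}\|\ge b\sigma/\sqrt n\ \text{ if }\beta_{G_j}\neq0 .$$
The task is to find the support $S^*$ of $\beta^*\in\Theta(a,b)$.

### 1.1 Related work

**Double sparse model.** Minimax estimation is treated in [2, 3, 4]. The closest work is that of Liu, Li, Zhang and Yin [1]. Under the double sparse restricted isometry property (DSRIP), their Theorem 2 gives exact recovery when
$$a^2\gtrsim \frac{\log m}{s_0}+\log(sd),\qquad b^2\gtrsim\log m+s_0\log(sd),\tag{1}$$
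with large constants depending on $\delta$. Each of their lower bounds concerns a class in which only one signal condition is imposed. These bounds therefore do not show that (1) is necessary on $\Theta(a,b)$. Selection consistency under correlated designs, with unspecified constants, is also studied in [5], which covers double sparsity, and in [9].

**Support recovery.** For independent Gaussian observations, sharp conditions are known for element-wise sparsity [6], and optimal conditions for group sparsity [7]. Ndaoud [8] obtains sharp results for iterative thresholding as the isometry constant tends to zero. Jin, Zhang and Zhang [10] derive phase diagrams for randomly placed signals and sparse Gram matrices, with $2\times2$ block designs as a test case.

These works leave two questions open. Which orders of $a$ and $b$ are really needed? What is the exact threshold when $\delta$ is fixed and only DSRIP is assumed?

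### 1.2 Main contribution

1. The optimal orders are $a^2\asymp\log(sd)$ and $(a\vee b)^2\asymp\log m$. They are attained in polynomial time (Theorem 1) and are necessary for every design (Theorem 3).
2. We find an explicit ratio $\Gamma$ such that exact recovery is possible for all DSRIP designs when $\Gamma$ stays above one (Theorem 2). It is impossible for some DSRIP design when $\Gamma$ stays below one (Theorem 4). The number of groups may grow at any rate.

| | Element-wise condition | Group-wise condition | Optimality |
|---|---|---|---|
| [1] | $a^2\gtrsim s_0^{-1}\log m+\log(sd)$ | $b^2\gtrsim\log m+s_0\log(sd)$ | not in general |
| Theorems 1, 3 | $a^2\gtrsim\log(sd)$ | $(a\vee b)^2\gtrsim\log m$ | order, every design |
| Theorems 2, 4 | $\Gamma_1\wedge\Gamma_2>1$ | $\Gamma_3>1$ | exact constants, worst design |

Under DSRIP, a large collection of weak correlations can matter as much as one strong correlation. The proof of Theorem 2 shows that the variables affected in this way can be located from a small random sample of the selection errors. This adapts the fingerprint idea of the container method in combinatorics [12, 13].

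### 1.3 Organization

Section 2 gives the upper bounds, Section 3 the lower bounds, and Section 4 a discussion. Appendices A and B prove the theorems, and Appendix C proves the auxiliary lemmas.

### 1.4 Notations and preliminaries

For an index set $T$, let $\operatorname{gr}(T)$ be the number of groups it meets, and let $v_T$ be the restriction of $v$ to $T$. Let $P_T$ be the projection onto the span of the columns $X_T$. Put
$$\mathcal S_K=\{T:\operatorname{gr}(T)\le Ks,\ |T|\le KN\}.$$
Limits are taken along a sequence of problems with $\delta$ fixed.

**Definition 1** ([3]). The design satisfies DSRIP$(K,\delta)$ if all eigenvalues of $X_T^\top X_T/n$ lie in $[1-\delta,1+\delta]$ for every $T\in\mathcal S_K$.

Let $\mathcal X(K,\delta)$ be the class of such designs with columns of norm $\sqrt n$, where $n$ is arbitrary. The oracle estimator $\tilde\beta$ is least squares on $S^*$.

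## 2 Exact recovery and oracle properties

### 2.1 A polynomial-time algorithm: optimal rates

**Algorithm 1.** Start from $\hat\beta^0=0$. Given $\hat\beta^t$, compute $H=\hat\beta^t+X^\top(Y-X\hat\beta^t)/n$. Choose
$$T\in\arg\max_{T\in\mathcal S_K}\Big\{\frac n{\sigma^2}\|H_T\|^2-\lambda^2|T|-\mu^2\operatorname{gr}(T)\Big\},$$
and set $\hat\beta^{t+1}=H_T$.

The maximum is found in polynomial time by sorting each group and using dynamic programming over the numbers of groups and entries selected. Unlike in [1], the two thresholds are not tied by $\mu^2=s_0\lambda^2$. The use of an enlarged sparsity level follows [11].

**Theorem 1.** Let $K\ge8\delta^2/(1-\delta)^2$ be an integer and let $X\in\mathcal X(2K+1,\delta)$. For $\alpha\in(0,1)$ put
$$\eta=\frac{1-\delta}8,\qquad \lambda^2=\frac8{\eta^2}\log\frac{4sd}\alpha,\qquad \mu^2=\frac8{\eta^2}\log\frac m\alpha,\qquad \varrho=\frac{2+2\delta}{3+\delta}.$$
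Suppose $a\ge\sqrt8\,\lambda/\eta$ and $a\vee b\ge\sqrt8\,\mu/\eta$. Then, for each $\beta^*\in\Theta(a,b)$, with probability at least $1-3\alpha$,
$$\|\hat\beta^t-\tilde\beta\|\le\varrho^t\|\tilde\beta\|\quad\text{for all }t.$$
On the same event, $\operatorname{supp}(\hat\beta^t)=S^*$ as soon as $\varrho^t\|Y\|<\sigma\lambda\sqrt{1-\delta}$.

Refitting least squares then returns $\tilde\beta$ itself, so the oracle error bound and asymptotic normality in [1] carry over as $\alpha\to0$. Up to rounding of $K$, the design assumption is implied by that of [1].

**Remark 1.** The gain over (1) can be polynomial. If $m=d$ and $s_0\asymp\sqrt d$, then (1) requires $b^2\gtrsim\sqrt d\log d$. Theorem 1 needs only $a^2\gtrsim\log d$, with no condition on $b$.

### 2.2 The sharp signal condition

**Assumption A.** We have $s\ge2$, $d\to\infty$ and $N\to\infty$. In addition, one of the following holds:

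- (R1) $s_0\le\rho\log p$ for a constant $\rho$;
- (R2) $s_0/\log p\to\infty$.

Every sequence has a subsequence satisfying (R1) or (R2).

A *pattern* is a triple $(k,l,h)$ of nonnegative integers with $1\le k+2l+h\le d\wedge N$. We require $h=0$ under (R1) and $h\le s_0$ under (R2). Its energy is
$$\mathcal E_{k,l,h}=\{k+2(1-\delta)l+(1-\delta^2)h\}a^2+\kappa\,\{b^2-(k+2l+h)a^2\}_+ .$$
Here $\kappa=1-\delta$ if $l\ge1$, $\kappa=1-\delta^2$ if $l=0<h$, and $\kappa=1$ if $l=h=0$.

With $x=\sqrt{2\log(sd)}$ and $y=\sqrt{2\log N}$, define
$$\Gamma_1=\frac{\sqrt{1\wedge(2-2\delta)}\;a}{x+y},\qquad \Gamma_2=\frac{\sqrt{1-\delta^2}\;a}{2y},$$
$$\Gamma_3=\min_{(k,l,h)}\frac{\sqrt{\mathcal E_{k,l,h}}}{\sqrt{2\log\{m\binom d{k+l}\binom{s_0}h\}}+\sqrt{2\log s}},$$
and $\Gamma=\Gamma_1\wedge\Gamma_2\wedge\Gamma_3$.

**Theorem 2.** Suppose Assumption A holds and $\Gamma\ge1+\epsilon$ for a fixed $\epsilon>0$. There is a constant $K$, depending only on $\epsilon$, $\delta$ and, under (R1), on $\rho$, with the following property. For each $X\in\mathcal X(K,\delta)$ there is a selector $\hat S$ such that
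$$\mathbf P(\hat S\ne S^*)\to0,$$
uniformly over $X$, over $\beta^*\in\Theta(a,b)$ and over the law of $\xi$.

**Remark 2 (Interpretation).** A pattern describes a group with $k$ uncorrelated entries, $l$ correlated pairs, and $h$ entries correlated with other active variables.

A pair has energy $2(1-\delta)a^2$, but it is no more costly to locate than one entry. This explains $\Gamma_1$: pairs are harder than single entries only when $\delta>1/2$. Only about $N$ variables in the active groups can be correlated with the support, which explains $\Gamma_2$.

Hence the element-wise threshold is the orthogonal one, $a=x+y$, whenever $\delta\le1/2$ and $2y\le\sqrt{1-\delta^2}\,(x+y)$. The group level behaves differently. If $\log d=o(a^2)$ and $b^2\ge2a^2$, its threshold is asymptotically
$$\sqrt{1-\delta}\;b=\sqrt{2\log m}+\sqrt{2\log s}.$$

## 3 Minimax lower bounds of exact support recovery

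In this section $\xi\sim N(0,I_n)$. Write
$$\mathcal R(X)=\inf_{\hat S}\sup_{\beta^*\in\Theta(a,b)}\mathbf P(\hat S\ne S^*).$$
This also bounds the minimax Hamming risk from below.

### 3.1 Rates for every design

**Theorem 3.** Let $d,N\ge2$, fix $\epsilon>0$, and let $X$ be any design with columns of norm $\sqrt n$. Then $\mathcal R(X)\to1$ in each of the following cases:

1. $sd\to\infty$ and $a\le(1-\epsilon)\sqrt{2\log(sd)}$;
2. $m\to\infty$ and $a\vee b\le(1-\epsilon)\sqrt{2\log m}$.

### 3.2 Exact constants

**Theorem 4.** Suppose Assumption A holds and $\Gamma\le1-\epsilon$ for a fixed $\epsilon>0$. Then, for every fixed $K$,
$$\sup_{X\in\mathcal X(K,\delta)}\mathcal R(X)\to1.$$

**Remark 3 (The order $K$ must depend on $\epsilon$).** Take $\delta\le1/2$, $m=s=2$, $b=0$, $N\to\infty$ and $\log N=o(\log d)$. Then $\Gamma\sim a/\sqrt{2\log d}$.

For fixed $K$, a random sign matrix with $n\sim CN\log d$ rows lies in $\mathcal X(K,\delta)$ with high probability if $C$ is large [14]. Under a uniform support with entries $\pm a\sigma/\sqrt n$, the mutual information is at most $\frac n2\log(1+Na^2/n)$. Fano's inequality then forces
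$$a^2\ge(1-o(1))\,C(e^{2/C}-1)\log d .$$
Since $C(e^{2/C}-1)>2$, no single $K$ works for all $\epsilon$.

## 4 Conclusion and discussion

Theorems 2 and 4 identify the worst-case recovery threshold under DSRIP for every $\delta\in(0,1)$. Theorems 1 and 3 show that its order is attainable in polynomial time.

The selector of Theorem 2 uses an exhaustive search and requires $a,b,s,s_0,\sigma$ and $\delta$. We do not know whether a polynomial-time method reaches the same constants. Individual designs may also have smaller thresholds than the worst one.

## References

[1] S. Liu, Z. Li, Y. Zhang, J. Yin. Exact recovery in the double sparse model: sufficient and necessary signal conditions. arXiv:2501.04551, 2025.

[2] T. T. Cai, A. R. Zhang, Y. Zhou. Sparse group Lasso: optimal sample complexity, convergence rate, and statistical inference. *IEEE Trans. Inf. Theory* 68, 2022.

[3] Z. Li, Y. Zhang, J. Yin. Estimating double sparse structures over $\ell_u(\ell_q)$-balls: minimax rates and phase transition. *IEEE Trans. Inf. Theory* 70, 2024.

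[4] Y. Zhang, Z. Li, S. Liu, J. Yin. A minimax optimal approach to high-dimensional double sparse linear regression. *JMLR* 25, 2024.

[5] Y. Zhang, W. Liu, Y. Yang. A unified descriptive-complexity framework for model selection under correlated designs. arXiv:2608.26618, 2026.

[6] C. Butucea, M. Ndaoud, N. Stepanova, A. Tsybakov. Variable selection with Hamming loss. *Ann. Statist.* 46, 2018.

[7] C. Butucea, E. Mammen, M. Ndaoud, A. Tsybakov. Variable selection, monotone likelihood ratio and group sparsity. *Ann. Statist.* 51, 2023.

[8] M. Ndaoud. Scaled minimax optimality in high-dimensional linear regression: a non-convex algorithmic regularization approach. arXiv:2008.12236, 2020.

[9] Y. Guo, Z. Zhu, J. Fan. Best subset selection is robust against design dependence. arXiv:2007.01478, 2020.

[10] J. Jin, C.-H. Zhang, Q. Zhang. Optimality of graphlet screening in high dimensional variable selection. *JMLR* 15, 2014.

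[11] P. Jain, A. Tewari, P. Kar. On iterative hard thresholding methods for high-dimensional M-estimation. *NeurIPS*, 2014.

[12] D. Kleitman, K. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.

[13] J. Balogh, R. Morris, W. Samotij. Independent sets in hypergraphs. *J. Amer. Math. Soc.* 28, 2015.

[14] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027, 2010.

## Appendix A. Proof of the upper bounds

In all appendices we rescale so that $\sigma=1$ and the columns have norm one. Put $\Phi=X^\top X-I$.

### A.1 Proof of Theorem 1

Write $S=S^*$ and $\Xi=X^\top P_S^\perp\xi$, so that $\Xi_S=0$.

**Noise bounds.** Let $M$ have $k$ rows and $\|M\|^2\le2$, and let $z$ be standard Gaussian. Then
$$\mathbf Ee^{\|M\xi\|^2/8}=\mathbf Ee^{\langle M^\top z,\xi\rangle/2}\le\mathbf Ee^{\|z\|^2/4}=2^{k/2}.$$
Hence $\mathbf P(\|M\xi\|^2\ge4k+8t)\le e^{-t}$. We use this with $t=\log\{m(2d)^k/\alpha\}$, together with scalar sub-Gaussian tails. By union bounds, the following hold with probability at least $1-3\alpha$:

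- $|\Xi_i|\le\eta\lambda$ for all $i$ in active groups;
- $\|\Xi_T\|^2\le\eta^2(\lambda^2|T|+\mu^2)$ for every $T\in\mathcal S_K$ contained in one group;
- $|\tilde\beta_i-\beta_i^*|\le a/2$ for all $i\in S$.

**One iteration.** We have $H=\tilde\beta+e+\Xi$ with $e=\Phi(\tilde\beta-\hat\beta^t)$. Let $T$ be the selected set, $A=S\setminus T$ and $B=T\setminus S$. DSRIP gives $\|e_{S\cup T}\|\le\delta\|\hat\beta^t-\tilde\beta\|$.

Deleting one index or one group from $T$ cannot increase the objective. Thus $|H_i|\ge\lambda$ on $T$, and
$$\|H_{T\cap G_j}\|^2\ge\lambda^2|T\cap G_j|+\mu^2$$
for every group met by $T$. It follows that $\|\Xi_B\|\le\eta\|H_B\|$, and so $\|H_B\|\le\|e_B\|/(1-\eta)$.

Next let $g$ be the number of inactive groups met by $B$. Remove from $S\cup T$ the $(g-(K-1)s)_+$ of these groups with smallest $\|H_{B\cap G_j}\|$. Also remove the $(|B|-(K-1)N)_+$ indices of $B$ with smallest $|H_i|$. The resulting set lies in $\mathcal S_K$, and each removal loses at most $\|H_B\|^2/K$.

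Let $g_0$ be the number of active groups missed by $T$. Optimality of $T$ and the signal conditions give
$$\|H_A\|^2\le\tfrac2K\|H_B\|^2+\lambda^2|A|+\mu^2g_0\le\tfrac2K\|H_B\|^2+\eta^2\|\tilde\beta_A\|^2 .$$
Since $H_A=\tilde\beta_A+e_A$, we get $(1-\eta)\|\tilde\beta_A\|\le\|e_A\|+\sqrt{2/K}\,\|H_B\|$.

The error $\hat\beta^{t+1}-\tilde\beta$ has the three disjoint parts $e_{S\cap T}$, $H_B$ and $-\tilde\beta_A$. Therefore
$$\|\hat\beta^{t+1}-\tilde\beta\|\le\frac{1+\sqrt{2/K}}{(1-\eta)^2}\,\delta\,\|\hat\beta^t-\tilde\beta\|\le\varrho\|\hat\beta^t-\tilde\beta\| .$$

All nonzero entries of $\hat\beta^t$ and $\tilde\beta$ have modulus at least $\lambda$. The supports thus agree once the error is below $\lambda$. Finally, $\|\tilde\beta\|\le\|Y\|/\sqrt{1-\delta}$. ∎

### A.2 Preliminaries for Theorem 2

We may assume $\epsilon<1$. Constants are chosen in this order: a small $\eta$ depending on $(\epsilon,\delta)$; $\tau=\eta^3$; a small $\tau'$; a small $\theta$; a large $K$.

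The letter $C$ denotes constants depending only on $\delta$. Constants in $O(\cdot)$, and $c>0$, may also depend on the choices already made. All claims hold far enough along the sequence. The condition $\Gamma\ge1$ implies
$$a^2\ge2\log(sd)\to\infty,\qquad (a\vee b)^2\ge2\log m .$$

Fix $S\in\mathcal S_1$. Call $i\notin S$ *attached* if $\|P_SX_i\|^2\ge\tau$, and let $\mathcal A$ be the set of attached indices.

**Lemma 1.** There is $\mathcal A_0\subset\mathcal A$ with $|\mathcal A_0|\le Ne^{\tau a^2}$ that contains all attached indices in the groups met by $S$, and such that
$$n_j:=|G_j\cap\mathcal A\setminus\mathcal A_0|\le2s_0/\tau\quad\text{for all }j.$$
Under (R1), if $s_0\le\rho a^2/\eta$, we can and do take $\mathcal A_0=\mathcal A$.

Given $S$, assign costs to the following *items*.

| Item | Cost |
|---|---|
| an index of $S$ | $\log N$ |
| a nonempty set $S\cap G_j$ | $\log s$ |
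| an index in a group met by $S$ | $\log(sd)$ |
| an index of $\mathcal A_0$ | $\log N+\tau a^2$ |
| $r$ arbitrary indices of one group $G_j$, with $h$ further indices of $G_j\cap\mathcal A\setminus\mathcal A_0$ | $\log\{m\binom dr\binom{n_j}h\}$ |

For nonempty $F$, let $L_S(F)$ be $4|F|$ plus the least total cost of a partition of $F$ into items. The sum of $e^{-\text{cost}}$ over items of size $q$ is at most $6q$, and $\sum_q6qe^{-4q}<1/2$. Hence $\sum_Fe^{-L_S(F)}\le1$.

For a second support $S'\in\mathcal S_1$ with $S'\ne S$, put
$$U=S\cup S',\qquad D=S\triangle S',\qquad \ell=|D|,\qquad \Sigma=(X_U^\top X_U)^{-1}.$$
Let $g$ be the number of groups met by exactly one of $S,S'$, and put
$$W=\ell a^2+g\log m,\qquad \nu=W/a^2\ge\ell.$$
Thus $O(\nu)=o(W)$. The eigenvalues of $\Sigma$ lie in $[1/2,\,1/(1-\delta)]$.

Let $F\subset D$ be nonempty and put $F_1=\{i\in D:\|\Sigma_{iF}\|\ge\theta\}\supset F$. Fix at most $1/\theta$ vectors $f$ supported on $F$ with $\|f\|\le\sqrt\nu$. We say that $F$ *reveals* $j\in D$ if $\|\Sigma_{jF_1}\|\ge\theta$, or if $|(\Sigma f)_j|\ge\theta$ for one of these vectors.

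The next lemma says that revealed indices add essentially nothing to the noise level.

**Lemma 2.** There are closed sets $\mathcal T(S)\subset\mathbb R^n$ with $\mathbf P(\xi\in\mathcal T(S))\to1$ uniformly, with the following property. For all $\xi\in\mathcal T(S)$ and all $S'\neq S$, the vector $\zeta=\Sigma X_U^\top\xi$ satisfies $\|\zeta_D\|\le C\sqrt W$. Moreover, for all $F$ and all $v$ supported on indices revealed by $F$,
$$|\langle v,\zeta\rangle|\le\sqrt{2L_S(F)\,v^\top\Sigma v}+\theta\sqrt W\big(\|v\|+\sqrt\nu\,\|v_{D\setminus F}\|_\infty\big).\tag{2}$$

### A.3 Proof of Theorem 2

Call $\beta\in\Theta(a,b)$ *feasible* if $Y-X\beta\in\mathcal T(\operatorname{supp}\beta)$. The selector returns the first support, in a fixed order, that carries a feasible vector. If there is none, it returns $\emptyset$.

The true vector is feasible with probability tending to one. It therefore suffices to show that two feasible vectors $\beta,\beta'$ cannot have different supports $S,S'$.

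Suppose they do, and put $u=\beta-\beta'$. Let $\zeta,\zeta'$ be the vectors of Lemma 2 for the two residuals. Then $u=\zeta'-\zeta$. We bound $\langle v,u\rangle$ by applying (2) once for $S$ and once for $S'$, possibly with different sets $F$.

Put $B=S'\setminus S$ and $B_j=B\cap G_j$. A group met by $S'$ but not by $S$ is *new*, and its weight is $w_j=|B_j|a^2+\log m$. By symmetry, assume
$$|B|a^2+\#\{\text{new groups}\}\log m\ge W/2.$$
We have $|u_i|\ge a$ on $B$, and $\|u_{B_j}\|\ge a\vee b$ for new groups. Hence
$$W/4\le\|u_B\|^2\le CW.\tag{3}$$

**Test vectors.** Call $i\in B$ *lonely* if $\|\Sigma_{i,B\setminus i}\|\le\tau$. For lonely $i$, put $\kappa_i=1-\delta^2$ if $i$ is attached and $\kappa_i=1$ otherwise. We claim that $\kappa_i\Sigma_{ii}\le1+4\tau$.

On $[1-\delta,1+\delta]$ we have $1/t\le(2-t)/(1-\delta^2)$. Since the columns have norm one, this gives $\Sigma_{ii}\le1/(1-\delta^2)$, which settles the attached case. Also $(\Sigma_{BB})^{-1}=X_B^\top P_S^\perp X_B$ has norm at most 2. For lonely $i$ this gives $\Sigma_{ii}\|P_S^\perp X_i\|^2\le1+2\tau$, which settles the other case.

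For $V\subset B$ and a set $Z\subset V$ of lonely indices, define $v=v(V,Z)$ by
$$v_i=\kappa_iu_i\ \text{ on }Z,\qquad v_i=(1-\delta)u_i\ \text{ on }V\setminus Z,$$
and $v_i=0$ elsewhere. Put $\mathcal N=\langle v,u\rangle\ge\|v\|^2$ and $f=v_Z+2v_{V\setminus Z}$. Expanding the quadratic form gives
$$v^\top\Sigma v\le(1+4\tau)\mathcal N+\sum_{i\in Z}v_i\phi_i,\qquad \phi_i=\sum_{j\ne i}\Sigma_{ij}f_j.\tag{4}$$

**Cells.** A new group is *light* if $w_j<a^2/\eta$, and *heavy* otherwise. Let $B_0$ consist of the indices of $B$ in groups met by $S$, together with the lonely indices in $\mathcal A_0$.

The *cells* are the single indices of $B_0$ and the sets $B_j$ of light groups disjoint from $B_0$. They are disjoint. Each index in a cell costs at most $Ca^2/\eta$, given either $S$ or $S'$.

A *link* is a pair of distinct indices $i,j\in B$ with $|\Sigma_{ij}|\ge\tau'$. An index is *spread* if it is not lonely and belongs to no link.

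**Step 1: fewer than $\eta^2\nu/2$ indices in cells are spread.**

Suppose the set $I$ of these indices is at least that large. The numbers $\pi_j=\sum_{i\in I\setminus j}\Sigma_{ij}^2$, $j\in B$, are at most $C$ and sum to at least $\tau^2|I|$. Since $|B|\le\nu$, the set
$$T=\{j\in B:\pi_j\ge\tau^2\eta^2/4\}$$
has at least $c\nu$ elements.

Include each index of $I$ in $F$ independently with a small probability $\eta_1$. For $j\in T$, the sum $\sum_{i\in F\setminus j}\Sigma_{ij}^2$ has mean $\eta_1\pi_j$ and variance at most $\tau'^2\eta_1\pi_j$. If $\tau'$ is small given $\eta_1$, the sum exceeds half its mean with probability at least $0.9$. By Markov's inequality, some $F$ with $|F|\le4\eta_1\nu$ reveals a set of $t\ge|T|/2$ indices of $T$.

Apply (2) on both sides to the sign vector of $u$ on this set. We obtain
$$at\le C\sqrt{t\eta_1W/\eta}+4\theta\sqrt{W\nu}.$$
Here $W=a^2\nu$ and $t\ge c\nu$, with $c$ independent of $\eta_1,\tau',\theta$. For small $\eta_1$ and $\theta$ this is impossible.

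**Step 2: there are fewer than $\eta^2\nu$ cells.**

Otherwise at least $\eta^2\nu/2$ cells contain no spread index. To each such cell $Q$ we assign sets $Z\subset V$ with $Q\subset V$, and a set of *roots* in $Q$.

- If $Q$ is a lonely index $i\in B_0$, take $V=Z=\{i\}$, with root $i$.
- If $Q$ is another index $i\in B_0$, take a link $V=\{i,j\}$ and $Z=\emptyset$, with root $i$.
- If $Q$ is a light group, take a maximal matching, of size $l$, among the links meeting $Q$. Let $V$ be $Q$ together with the matched indices. Let $Z$ be the unmatched lonely indices of $Q$, of which $k$ are unattached and $h$ are attached. The roots are $Z$ and one endpoint in $Q$ of each matched link.

In the last case, maximality shows that every index of $V$ is within two links of a root. Also $|V|\le2/\eta$ and $|V\setminus Z|\ge2l$, and $V=Z$ if $l=0$.

Under (R1), the existence of a light group implies $s_0\le\rho a^2/\eta$. Then $\mathcal A_0=\mathcal A$, so $h=0$. Thus $(k,l,h)$ is a pattern in both regimes.

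The table gives a lower bound $\mathcal N_0$ for $\mathcal N$. Up to $O(1)$, $P$ bounds twice the cost of the roots given $S$, and $P'$ bounds twice the cost of $Q$ given $S'$.

| Cell | $\mathcal N_0$ | $P$ | $P'$ |
|---|---|---|---|
| lonely index in $\mathcal A_0$ | $(1-\delta^2)a^2$ | $y^2+2\tau a^2$ | $y^2$ |
| other lonely index in $B_0$ | $a^2$ | $x^2$ | $y^2$ |
| non-lonely index in $B_0$ | $2(1-\delta)a^2$ | $x^2$ | $y^2$ |
| light group | $\mathcal E_{k,l,h}$ | $2\log\{m\binom d{k+l}\binom{s_0}h\}$ | $2\log s$ |

Since $\Gamma\ge1+\epsilon$, every row satisfies
$$\sqrt{P+O(1)}+\sqrt{P'+O(1)}\le\sqrt{\mathcal N_0}/(1+\epsilon/2).$$

The last sum in (4) is at most $2\tau\sqrt{|V|}\,\mathcal N$. We may therefore rescale $v(V,Z)$ to a vector $v_Q$ with
$$v_Q^\top\Sigma v_Q=1,\qquad \langle v_Q,u\rangle\ge(1-C\eta)\sqrt{\mathcal N_0}.$$

There are $O(1)$ rows and patterns, so one of them is shared by $t_1\ge c\nu$ cells. Each index lies in at most $\Delta=1+C/\tau'^2$ of the sets $V$. Choose $t=\lceil\pi t_1\rceil$ of these cells uniformly at random, and let $v$ be the sum of their vectors $v_Q$. Then
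$$\mathbf E\,v^\top\Sigma v\le t+\frac{t(t-1)}{t_1(t_1-1)}\,C\Delta t_1\le t(1+C\pi\Delta),$$
where the fraction is read as zero if $t=1$. For a small constant $\pi$, some choice has $v^\top\Sigma v\le(1+\eta)t$. Also $\|v\|_\infty\le C\Delta$.

Apply (2), using the chosen roots for $S$ and the chosen cells for $S'$. Both sets reveal the support of $v$. We obtain
$$(1-C\eta)\,t\sqrt{\mathcal N_0}\le\frac{\sqrt{1+\eta}}{1+\epsilon/2}\,t\sqrt{\mathcal N_0}+C\Delta\theta a\nu .$$
Since $t\ge c\nu$ and $\mathcal N_0\ge(1-\delta)a^2$, this is impossible for small $\theta$.

**Step 3: a test vector for the heavy groups.**

Let $B^*$ be the union of $B_0$ and the sets $B_j$ of all light groups. Each light group is a cell or contains one. Step 2 therefore gives
$$|B^*|a^2+\#\{\text{light groups}\}\log m\le2\eta W.\tag{5}$$

Let $Z_0$ be the set of lonely indices in $B\setminus B^*$. Given $Z_r$, form $f^r$ and $\phi^r$ from $v(B,Z_r)$ as in (4), and put
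$$Z_{r+1}=\{i\in Z_r:|\phi_i^r|\le\eta a\}.$$
The removed sets are disjoint, so some $r_*\le\eta^{-2}$ satisfies $\|u_{Z_{r_*}\setminus Z_{r_*+1}}\|\le\eta\|u_B\|$.

Set $Z=Z_{r_*}$ and $v=v(B,Z)$. We have $\|\phi^{r_*}_Z\|\le C\|u_B\|$ and $|u_i|\ge a$ on $B$. The last sum in (4) is thus at most $C\eta\|u_B\|^2$. Consequently,
$$v^\top\Sigma v\le(1+C\eta)\mathcal N,\qquad \mathcal N\ge(1-\delta)W/4.\tag{6}$$

Each heavy group has $\log s\le a^2\le\eta w_j$. Together with (5), this gives
$$L_{S'}(B)\le C\eta W.\tag{7}$$

**Step 4: an inexpensive set that reveals $B$.**

Start $F$ with $Z$, $B^*$ and the *large* indices, those $i\in B$ with $|u_i|>a/\eta$. By (3), at most $C\eta^2\nu$ indices are large. Add a random sample of $B$ with inclusion probability $\eta$. The indices of $B$ outside $F$ are of three kinds.

(a) *Indices $i\in Z_r\setminus Z_{r+1}$ with $r<r_*$.* Define $\tilde f^r_j=f_j^r$ for large $j$, $\tilde f_j^r=f_j^r/\eta$ for other sampled $j$, and $\tilde f_j^r=0$ otherwise. The sum $\sum_{j\ne i}\Sigma_{ij}\tilde f_j^r$ has mean $\phi_i^r$ and variance at most $4\tau^2a^2/\eta^3=4\eta^3a^2$. Its modulus is therefore at least $\eta a/2$, except with probability $16\eta$. Since $\|\tilde f^r\|\le Ca\sqrt\nu/\eta$, a rescaling of $\tilde f^r$ then reveals $i$.

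(b) *Non-lonely indices $i$ with $|\Sigma_{ij}|<\eta\tau$ for all $j\in B\setminus i$.* By Chebyshev's inequality, the sampled part of $\sum_{j\in B\setminus i}\Sigma_{ij}^2$ is at least $\eta\tau^2/2$, except with probability $4\eta$. In that case $i$ is revealed.

Fix a sample for which the sampled indices and the unrevealed indices of kinds (a) and (b) number at most $C\eta\nu$ in total. Add these unrevealed indices to $F$.

(c) *The remaining non-lonely indices.* Each has a neighbour in the graph on $B$ whose edges are the pairs with $|\Sigma_{ij}|\ge\eta\tau$. Two-colour a spanning forest of this graph. Either colour class reveals every non-isolated vertex. For heavy $j$, give each index of $B_j\setminus Z$ the price $\omega_j=\log(d/|B_j|)$. Add the colour class of smaller total price to $F$.

Now $F$ reveals all of $B$. For heavy $j$, let $k_j$ and $h_j$ count the unattached and attached indices of $Z\cap G_j$, and put $q_j=|B_j\setminus Z|$.

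Use one item for each heavy group, and the bound $\log\binom dr\le r\omega_j+|B_j|$. With (5) and $\omega_j\le a^2$, this gives
$$L_S(F)\le\sum_{j\text{ heavy}}\Pi_j+C\eta W,\qquad \Pi_j=\log m+\Big(k_j+\frac{q_j}2\Big)\omega_j+\log\binom{n_j}{h_j}.\tag{8}$$

**Step 5: comparison with the patterns.**

For heavy $j$, put $\mathcal N_j=\sum_{i\in B_j}v_iu_i$. Then
$$\mathcal N_j\ge\delta k_ja^2+\delta(1-\delta)h_ja^2+(1-\delta)\max\{|B_j|a^2,b^2\}.$$
For $l\ge1$, the energy $\mathcal E_{k,l,h}$ equals this right side with $(k,h,k+2l+h)$ in place of $(k_j,h_j,|B_j|)$.

Take $k=k_j$ and $l=1\vee\lfloor q_j/2\rfloor$. Take $h=0$ under (R1) and $h=h_j\wedge s_0$ under (R2). If needed, lower $k$ and $h$ by at most two in total so that $k+2l+h\le d\wedge N$. This gives a pattern with $\mathcal E_{k,l,h}\le\mathcal N_j+2a^2$.

The bound $\binom dr\ge(d/r)^r$ gives
$$(k_j+q_j/2)\omega_j\le\log\tbinom d{k+l}+Ca^2+O(|B_j|).$$
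Under (R2), the bound $n_j\le2s_0/\tau$ gives
$$\log\tbinom{n_j}{h_j}\le\log\tbinom{s_0}h+Ca^2+O(h_j).$$
Under (R1) we have $n_j=O(\log p)=O(w_j)$, and so
$$\log\tbinom{n_j}{h_j}\le\eta a^2h_j+n_je^{-\eta a^2}\le2\eta w_j .$$
Since $a^2\le\eta w_j$ and $\Gamma_3\ge1+\epsilon$, in both regimes
$$2\Pi_j\le\mathcal N_j/(1+\epsilon)^2+C\eta w_j .$$

Apply (2), using $F$ for $S$ and $B$ for $S'$. Outside $F$ we have $|v_i|\le a/\eta$. By (6), (7) and (8),
$$\mathcal N\le\sqrt{(1+C\eta)\mathcal N}\left(\sqrt{\frac{\mathcal N}{(1+\epsilon)^2}+C\eta W}+\sqrt{C\eta W}\right)+\frac{C\theta W}\eta .$$
Because $\mathcal N\ge(1-\delta)W/4$, this is false when $\eta$, and then $\theta$, are small enough. ∎

## Appendix B. Proof of the minimax lower bounds

**Lemma 3.** Let $w_{j,u}$, for $j\le J$ and $u\le M$, be vectors of norm at most $R$. Draw $r\le J/2$ distinct values of $j$ uniformly, each with an independent uniform label $u$. Observe the sum of the drawn vectors plus standard Gaussian noise. Assume that $r=1$, or that vectors with different $j$ are orthogonal. If $JM\to\infty$ and
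$$R\le(1-\epsilon)\big(\sqrt{2\log(JM)}+\sqrt{2\log r}\big),$$
then the probability of identifying the drawn pairs $(j,u)$ tends to zero for every procedure.

We also use *free* coordinates, which may take any value at least $a\vee b$. In a minimax lower bound, the vectors $w_{j,u}$ may be replaced by their projections orthogonal to the free columns.

To see this, give the free coefficients independent uniform priors on an interval of length $L$. The components removed by the projection amount to a bounded shift of these coefficients. That shift changes the law of the data by $O(1/L)$ in total variation. Now let $L\to\infty$, and reveal the free coefficients.

### B.1 Proof of Theorem 3

For the first case, place a fixed entry $a\vee b$ in each of $\lceil s/2\rceil$ groups. Add one entry $a$ at one of the other $J=\lceil s/2\rceil(d-1)$ positions in these groups.

For the second case, use a single entry $a\vee b$ in one of $J=m$ groups.

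In both cases apply Lemma 3 with $r=M=1$. ∎

### B.2 Proof of Theorem 4

We may argue along subsequences. In the *pair design*, each group is split into blocks with Gram matrix $\begin{pmatrix}1&\delta\\\delta&1\end{pmatrix}$. All other inner products between distinct columns vanish. This design lies in $\mathcal X(K,\delta)$ for every $K$.

**Case $\Gamma_1\le1-\epsilon/2$.** Use the pair design. In each of $\lceil s/2\rceil$ groups, reserve one block for a fixed entry $a\vee b$. These groups contain $J\asymp sd$ further blocks. Activate $r=\lfloor N/4\rfloor\wedge\lfloor J/2\rfloor\asymp N$ of them, with coefficients $(a,0)$ if $\delta\le1/2$ and $(a,-a)$ otherwise. Lemma 3 applies with $R^2=\{1\wedge(2-2\delta)\}a^2$.

**Case $\Gamma_2\le1-\epsilon/2$.** Use the pair design, and take $J=\lfloor N/3\rfloor$ blocks within $s$ groups. Make their first coordinates free. Set the second coordinate to $a$ in $r=\lfloor J/2\rfloor$ of these blocks. After projection, Lemma 3 applies with $R^2=(1-\delta^2)a^2$.

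**Remaining case.** Now $\Gamma_1\wedge\Gamma_2>1-\epsilon/2$, and some pattern has ratio at most $1-\epsilon$. Write $\mathcal E$ for its energy, $q=k+2l+h$, and $\Lambda=(k+l)x^2+hy^2$. Then
$$(1-\epsilon/2)\sqrt\Lambda\le\sqrt{\mathcal E}\le(1-\epsilon)\big(\sqrt\Lambda+2\sqrt{2\log m}\big).$$
Hence $\mathcal E=O(\log m)$. Since $\mathcal E\ge(1-\delta)qa^2$ and $a\to\infty$, we get $m\to\infty$ and $q=o(\log m)$.

We shall activate $r=1\vee\lfloor s/(6q)\rfloor$ groups.

*Suppose $h=0$.* If $q<d/10$, use the pair design. For each set of $k+l$ blocks in a group, put $(a,0)$ on the first $k$ blocks and $(a,-a)$ on the others. If the coefficient norm is below $b$, enlarge one pair until it reaches $b$; when $l=0$, enlarge one single entry. The resulting mean vector has squared norm $\mathcal E$, and
$$\log M\ge\log\tbinom d{k+l}-O(q).$$
If $q\ge d/10$, then $\log\binom d{k+l}=O(q)$, so one such vector per group suffices. In that case use $l$ blocks per group, with all other columns orthonormal. In both cases $J=m$.

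*Suppose $h\ge1$.* Then (R2) holds, so $\log m=o(s_0)$ and $q=o(s_0)$. Place $N'=\lfloor N/2\rfloor$ orthonormal free columns, forming a matrix $V$, in $\lceil s/2\rceil$ groups. Fix $\delta'<\delta$ close to $\delta$. Give each of the other $J\ge\lfloor m/2\rfloor$ groups $d'=\lfloor c's_0\rfloor$ columns of the form
$$X_i=\delta'V\omega_i+\sqrt{1-\delta'^2}\,z_i .$$
Here $c'\le1/2$, the $\omega_i\in\mathbb R^{N'}$ are independent normalized sign vectors, and the $z_i$ are orthonormal and orthogonal to $V$. The remaining columns form a pair design orthogonal to all of these.

By [14, Theorem 5.39], the singular values of an $N'\times t$ sign matrix lie within $C\sqrt t+\lambda$ of $\sqrt{N'}$ with probability at least $1-2e^{-c\lambda^2}$, for absolute constants $C,c$. Take a union bound over the choices of $Ks$ groups. For any $\theta>0$ and small enough $c'$, we can then fix the $\omega_i$ so that those from any $Ks$ groups have Gram matrix within $\theta$ of the identity. On sets in $\mathcal S_K$,
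$$\|\Phi_{TT}\|\le\delta'\sqrt{1+\theta}+\theta\le\delta$$
when $\theta$ is small. The design therefore lies in $\mathcal X(K,\delta)$.

In each group, use $k+l$ blocks as before and put $a$ on $h$ of the $d'$ special columns. To reach norm $b$, enlarge a pair, or a special entry if $l=0$. After projection orthogonal to $V$, different groups give orthogonal mean vectors. Their squared norms are at most $\mathcal E(1-\delta'^2)/(1-\delta^2)$, and
$$\log M\ge\log\big\{\tbinom d{k+l}\tbinom{s_0}h\big\}-O(q).$$

All these coefficient vectors lie in $\Theta(a,b)$. Moreover,
$$\log J=\log m-O(1),\qquad \log r\ge\log s-\log(12q),\qquad q=o(\log m).$$
Lemma 3 completes the proof. ∎

## Appendix C. Auxiliary lemmas

### C.1 Proof of Lemma 1

For $T\subset\mathcal A$ with $T\in\mathcal S_K$,
$$\tau|T|\le\|P_SX_T\|_F^2\le2N.$$
For large $K$, any $2s$ groups therefore contain at most $2N/\tau$ attached indices. Let $\mathcal A_0$ consist of the attached indices in the groups met by $S$ and in the $s$ groups containing the most attached indices. This proves the first claim.

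Now let $s_0\le\rho a^2/\eta$. Take $z\sim N(0,P_S)$ and $\lambda^2=\tau^2a^2/2$. Each $i\in\mathcal A$ satisfies $|\langle z,X_i\rangle|>\lambda$ with probability at least $2e^{-\tau a^2/2}$.

If $Ks$ indices satisfy this inequality, DSRIP gives $2\|z\|^2>Ks\lambda^2$. For large $K$, that event has probability at most
$$2^{N/2}e^{-Ks\lambda^2/8}\le e^{-\tau a^2/2}.$$
Taking the expected number of such indices gives
$$2|\mathcal A|e^{-\tau a^2/2}\le Ks+|\mathcal A|e^{-\tau a^2/2}.$$
Hence $|\mathcal A|\le Ne^{\tau a^2}$. ∎

### C.2 Proof of Lemma 2

Fix $S$ and $(\ell,g)$, and note that $g\le\ell\le2N$ and $g\le2s$. Let $\theta_1>0$ be a small constant, chosen after $\theta$. Every list below depends on $S'$ only through $(\ell,g)$.

**Approximating $\Sigma v$.** Let $\|v\|\le1$. We construct a list of $e^{O(\ell)}$ vectors with this property: whenever $v$ is supported on $U$, some member is supported on $U$ and lies within $\theta_1$ of $\Sigma v$.

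Put $\theta'=(1-\delta)\theta_1/3$ and $\psi_0=0$. Given $\psi_r$, call $j$ *prominent* if $(\Phi\psi_r)_j^2\ge\theta'^2/\ell$. Mark each group met by $S$. If $g\ge1$, also mark each group whose prominent coordinates have squared sum at least $\theta'^2/g$. Let $B_r$ be the set of prominent indices of $U\setminus S$ in marked groups, and set
$$\psi_{r+1}=v-(\Phi\psi_r)_{S\cup B_r}.$$

Then $\|\psi_r\|\le1/(1-\delta)$. The discarded part of $(\Phi\psi_r)_U$ has squared norm at most $2\theta'^2$. Since $\Sigma v=v-(\Phi\Sigma v)_U$,
$$\|\psi_{r+1}-\Sigma v\|\le\delta\|\psi_r-\Sigma v\|+\sqrt2\,\theta' .$$
After $O(1)$ steps the error is at most $\theta_1$.

It remains to count the possible outputs. Put $K_1=\lceil(\theta'(1-\delta))^{-2}\rceil$. Each marked group not met by $S$ has at most $2\ell/g$ prominent coordinates whose squared sum is already at least $\theta'^2/g$. If there were $K_1g$ such groups, we would find a set $T$ with
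$$T\cup U\in\mathcal S_K,\qquad \|(\Phi\psi_r)_T\|\ge1/(1-\delta)>\delta\|\psi_r\|.$$
This contradicts DSRIP. By the same argument, the marked groups contain fewer than $K_1\ell$ prominent indices. Given $\psi_r$, there are thus at most $2^{K_1\ell}$ choices of $B_r$, which proves the claim.

For $|T|\le\ell$, apply this construction to each point of a fixed $\theta_1$-net of the unit ball of $\mathbb R^T$. We obtain a list $\mathcal H(T)$ of $e^{O(\ell)}$ vectors. If $T\subset D$, it approximates $\Sigma v$ within $C\theta_1$ for every $v$ in that ball.

**Locating revealed indices.** Let $F\subset D$, and let $f$ be supported on $F$ with $\|f\|\le\sqrt\nu$. Choose $\psi\in\mathcal H(F)$ approximating $\Sigma f/\sqrt\nu$. All but $C\theta_1^2\nu/\theta^2$ of the indices with $|(\Sigma f)_j|\ge\theta/4$ lie in
$$\{j:\sqrt\nu\,|\psi_j|\ge\theta/8\}.$$
This set has $O(\nu)$ elements. Its intersection with $D$ can therefore be specified in $e^{O(\nu)}$ ways.

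Suppose next that $\|\Sigma_{jF}\|\ge\theta/2$. By the Paley–Zygmund inequality, a random sign vector $f$ on $F$ satisfies $|(\Sigma f)_j|\ge\theta/4$ with probability at least $3/16$. Some $\lceil 6\log(1/\theta_1)\rceil$ sign vectors thus detect all but $\theta_1\nu$ of these indices.

For small $\theta_1$, we can therefore specify, in $e^{O(\nu)}$ ways, a set $\tilde F$ with $F\subset\tilde F\subset D$ that misses at most $2\theta_1\nu$ such indices. In particular, $|F_1\setminus\tilde F|\le2\theta_1\nu$.

Repeat this step starting from $\tilde F$. At most $C\theta_1\nu/\theta^2$ indices $j$ satisfy $\|\Sigma_{j,F_1\setminus\tilde F}\|\ge\theta/2$. Finally, treat the at most $1/\theta$ given vectors $f$ as above.

We conclude that each $F$ has a list of $e^{O(\nu)}$ sets with this property: for every $S'$ with $F\subset D$, some member $T$ satisfies $F\subset T\subset D$ and misses at most $C\theta_1\nu/\theta^2$ revealed indices.

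**The set $\mathcal T(S)$.** For all $(\ell,g)$, impose two families of constraints on $\xi$.

1. For every $F$, every $T$ in its list and every $\psi\in\mathcal H(T)$,
$$|\langle\xi,X\psi\rangle|\le\|X\psi\|\sqrt{2L_S(F)+\theta_1W}.$$
2. For every $S'$, every $T\subset D$, every net point $\bar v$ on $T$ and every $\psi\in\mathcal H(T)\cup\{0\}$,
$$|\langle\xi,X(\Sigma\bar v-\psi)\rangle|\le2\sqrt W\,\|X(\Sigma\bar v-\psi)\|.$$

There are at most $m^g(3sd)^\ell\le e^W$ supports $S'$ with given $(\ell,g)$. Also $\sum_Fe^{-L_S(F)}\le1$. The probability that some constraint fails is therefore at most
$$\sum_{\ell\ge1}\sum_{g\le\ell}e^{O(\nu)}\big(e^{-\theta_1W/2}+e^{-W}\big).$$
This tends to zero, because $W=\nu a^2$, $\nu\ge\ell$ and $a\to\infty$.

**Proof of (2).** The second family, with $T=D$ and $\psi=0$, gives $\|\zeta_D\|\le C\sqrt W$. This already implies (2) when $L_S(F)$ exceeds a large multiple of $W$. So assume $L_S(F)\le CW$ and, by scaling, $\|v\|=1$.

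Take the set $T$ constructed above. Then
$$\|v-v_T\|\le\gamma:=C\theta^{-1}\sqrt{\theta_1\nu}\,\|v_{D\setminus F}\|_\infty .$$
Approximate $v_T$ by a net point $\bar v$, and $\Sigma\bar v$ by $\psi\in\mathcal H(T)$. Write
$$\langle v,\zeta\rangle=\langle\xi,X\psi\rangle+\langle\xi,X(\Sigma\bar v-\psi)\rangle+\langle v-\bar v,\zeta\rangle .$$
The last two terms have modulus at most $C(\theta_1+\gamma)\sqrt W$. For the first term, use the first family of constraints and
$$\|X\psi\|\le\sqrt{v^\top\Sigma v}+C(\theta_1+\gamma).$$
This gives
$$|\langle v,\zeta\rangle|\le\sqrt{2L_S(F)\,v^\top\Sigma v}+C(\sqrt{\theta_1}+\gamma)\sqrt W .$$
Taking $\theta_1$ small enough proves (2). ∎

### C.3 Proof of Lemma 3

Let $L_w$ be the likelihood ratio of $N(w,I)$ to $N(0,I)$. The Gaussian tail bound shows that
$$\|w\|\le(1-\epsilon)\sqrt{2\log t}\quad\Longrightarrow\quad \mathbf P_w(L_w>t^{1-\epsilon})\le t^{-\epsilon^2/4}.\tag{9}$$

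Put $x_0=\sqrt{2\log(JM)}$ and $y_0=\sqrt{2\log r}$. Let $\vartheta=y_0/(x_0+y_0)$ if $y_0\ge\epsilon x_0/2$, and $\vartheta=0$ otherwise. Modify the experiment by multiplying one of the $r$ drawn vectors, chosen uniformly, by $1-\vartheta$.

If $\vartheta>0$, then $r\to\infty$ and $\vartheta R\le(1-\epsilon)y_0$. Given the draw, the likelihood ratio of the modified law to the original law is an average of $r$ independent variables of mean one. Truncate each at $r^{1-\epsilon}$. By (9), the average changes by at most $r^{-\epsilon^2/4}$ in $L^1$, and the truncated average has variance at most $r^{-\epsilon}$. The total variation distance between the two laws therefore tends to zero.

In the modified experiment, reveal the other $r-1$ pairs. The remaining pair is uniform over at least $JM/2$ candidates. Its mean vector has norm at most $(1-\vartheta)R\le(1-\epsilon/2)x_0$.

We finish with the usual strong converse argument. Split each decision region according to whether $L_w\le(JM)^{1-\epsilon/2}$. The regions are disjoint, so (9) bounds the success probability by
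$$2(JM)^{-\epsilon/2}+(JM)^{-\epsilon^2/16}\to0. \qquad∎$$
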